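# An Effectivisation of the Riemann Theorem for Convex and Starlike Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Riemann map of a domain close to a disk is the sum of a Taylor series in its harmonic moments. We obtain formulas of this kind with no smallness assumption. The series in the exterior moments, summed by a fixed linear method, gives the exterior Riemann map of every convex domain. A series in the interior moments gives the Riemann map of every domain that is starlike with respect to a disk. In any dimension, it also recovers a body starlike with respect to a ball from its harmonic moments. The exterior moments, in contrast, do not determine a starlike domain.

2020 Math. Subj. Class. 30C35, 31B20, 35R35, 37K10.

## 1. Introduction

Let $\Omega\ni0$ be a bounded domain with rectifiable Jordan boundary, and let $Q$ be its exterior. The Riemann theorem gives conformal bijections
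$$e(w)=rw+\sum_{j\ge0}c_jw^{-j}:\{|w|>1\}\to Q,\qquad f(w)=\sum_{j\ge1}a_jw^j:\{|w|<1\}\to\Omega,\tag{1.1}$$
with $r,a_1>0$. The effectivisation problem is to express them through the exterior or the interior harmonic moments
$$t_0=\frac{|\Omega|}{\pi},\qquad t_k=\frac1{2\pi ik}\oint_{\partial\Omega}z^{-k}\bar z\,dz,\qquad M_k=\frac1\pi\int_\Omega z^k\,dA.\tag{1.2}$$

Wiegmann and Zabrodin [1] expressed $e^{-1}$ through a solution $F(t)$ of the dispersionless Toda hierarchy. Natanzon [2], partly with Klimov and Korzh [3], found the Taylor coefficients of $F$. He proved convergence when $t_k=0$ for $k>n$, $0<t_0<1$ and $|t_k|\le(4n^32^n\exp n)^{-1}$. The formal series was later found for other radial densities [4], and polynomial curves of small area were treated in [5]. These results are local.

A global result needs a geometric restriction, since different Jordan domains can have the same $M_k$ [6]. Novikov's theorem [7, 8] says that bounded domains in $\mathbb R^d$ which are starlike about a common point, and have equal integrals of all harmonic polynomials, coincide. Its proof gives no formula for the domain.

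Our formulas have the form
$$\lim_{s\uparrow1}\ \lim_{\delta\downarrow0}\ \sum_{i=0}^\infty\frac{g_i\,s^i}{\Gamma(1+\delta i)},\tag{1.3}$$
where each $g_i$ is computed from finitely many moments by a finite recursion. To my knowledge they are the first formulas in the harmonic moments that hold on the whole convex class and on the whole Lipschitz starlike class. We do not estimate the rate of convergence.

In §2 we recall the local theory (cf. [9, 10]), and in §3 we derive the recursions from it.

In §4 we prove that the series of [2], summed by (1.3), gives $e$ for every convex domain. We use the contraction of a bubble, studied by Entov and Etingof [11]. The curvature argument for smooth solutions is of a known type [12].

In §5 we obtain $f$, and the body itself in $\mathbb R^d$, for every domain with a Lipschitz radial function. Deformations of starlike domains with controlled moments were studied by Margulis [13] (cited from memory) and by Gustafsson, Prokhorov and Vasil'ev [14]. In Hele-Shaw flows of this kind an acute corner stays fixed for a while [15], so the boundary is not analytic. The main new step removes this obstacle by multiplying the $k$-th moment by a factor of order $k^\gamma$.

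In §6 we show that Novikov's theorem is false for the moments $t_k$. Hence no formula in the $t_k$ can cover the starlike domains.

## 2. The equation for Riemann maps

Let $K$ be the closure of a domain with rectifiable Jordan boundary, and put $U_K(z)=\frac1\pi\int_K\log|z-\zeta|\,dA(\zeta)$. Inside $K$ the Cauchy–Pompeiu formula gives
$$2\partial U_K=\bar z-V_K'(z),\qquad V_K'(z)=\frac1{2\pi i}\oint_{\partial K}\frac{\bar\zeta\,d\zeta}{\zeta-z}.\tag{2.1}$$
For $K=\bar\Omega$ we have $V_K=\sum_{k\ge1} t_kz^k$ near $0$.

Now let $\partial K$ be analytic. Let $S$ be its Schwarz function, which is holomorphic near $\partial K$ and equals $\bar z$ on it. We treat two cases together.

* In the *exterior case*, $E$ is the exterior of $K$, $g=e$, and $\Pi\sum h_jw^j=(\operatorname{Re}h_1)w+\sum_{j\le0}h_jw^j$.
* In the *interior case*, $E\ni0$ is the interior of $K$, $g=f$, and $\Pi\sum h_jw^j=(\operatorname{Re}h_1)w+\sum_{j\ge2}h_jw^j$.

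Functions of $w$ are considered on $|w|=1$, and $[w^j]$ denotes a Fourier coefficient.

Call a function $\sigma$, holomorphic near $\partial K$, a *datum* of $\partial K$ if $S-\sigma$ extends holomorphically to $E$. In the exterior case we also require $S-\sigma=O(z^{-2})$ at infinity. Cauchy's theorem gives two examples.

* Let $V$ be holomorphic near $K$ and $a\in\operatorname{int}K$. Then $V'+t/(z-a)$ is an exterior datum exactly when $V'=V_K'$ and $|K|=\pi t$.
* Let $\nu$ have compact support in $\operatorname{int}K$. Then $\frac1\pi\int\frac{d\nu(\zeta)}{z-\zeta}$ is an interior datum exactly when $\int z^kd\nu=\int_Kz^kdA$ for all $k\ge0$.

Every datum satisfies
$$g=\Pi\,\overline{\sigma(g)}.\tag{2.2}$$

**Theorem 2.1.** *Let $\sigma_0$ be a datum of an analytic Jordan curve. Let $\sigma$ be uniformly close to $\sigma_0$ in a fixed neighbourhood of the curve, with $\frac1{2\pi i}\oint\sigma\,dz$ real. Then $\sigma$ is a datum of a nearby analytic Jordan curve. Its Riemann map is holomorphic in a fixed annulus around $|w|=1$ and depends real-analytically on $\sigma$.*

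Proof: Let $\mathcal A$ be the Banach algebra with norm $\sum R^{|j|}|h_j|$, where $R>1$ is close to $1$. The map $(g,\sigma)\mapsto g-\Pi\overline{\sigma(g)}$ is real-analytic for $g\in\Pi\mathcal A$ near the given Riemann map. Its derivative in $g$ is
$$\xi\mapsto\xi-\Pi\,\overline{S'(g)\xi},$$
since $S-\sigma_0$ contributes nothing. The second term is compact, because it has finite rank when $S'(g)$ is replaced by a Laurent polynomial.

Let $\xi$ be in the kernel, and put $\varphi=\bar\xi-S'(g)\xi$. Then $\Pi\bar\varphi=0$. Differentiating $S(g)=\bar g$ along the circle gives
$$\varphi\,wg'=2\operatorname{Re}(\bar\xi\,wg').\tag{2.3}$$
The left side has a one-sided Fourier series with imaginary constant term, and the right side is real. So both vanish. Thus $\xi/(wg')$ is imaginary on the circle. It is holomorphic on the corresponding side and real at $\infty$ or at $0$. Hence $\xi=0$.

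By the implicit function theorem, (2.2) has a solution $g$ analytic in $\sigma$. It is univalent, being close to the original map. Equation (2.2) says that $\sigma$ is a datum, except that $\beta=[w^{-1}](\bar g-\sigma(g))$ might be a nonzero imaginary number. But
$$\beta\cdot[w^1]g=\frac1{2\pi i}\oint(\bar z-\sigma)\,dz$$
is real, so $\beta=0$. $\square$

## 3. The Taylor series

Throughout, $s$ is a real parameter.

**The exterior series.** Let $t_1=0$ and $|t_2|<1/2$. Put
$$\sigma_s(z)=\frac{t_0}z+\frac{V'(sz)}s,\qquad V=\sum_{k\ge2} t_kz^k.\tag{3.1}$$
Then $\sigma_0=t_0/z+2t_2z$ is a datum of an ellipse. With $B_j=[w^j]\sum_{k\ge3}kt_ks^{k-2}e^{k-1}$, equation (2.2) reads
$$\begin{gathered}c_0=\frac{\bar B_0+2\bar t_2B_0}{1-4|t_2|^2},\qquad c_1=2\bar t_2r+\bar B_1,\qquad c_j=\bar B_j\quad(j\ge2),\\ (1-4|t_2|^2)\,r^2=t_0+r\operatorname{Re}(2t_2\bar B_1+B_{-1}).\end{gathered}\tag{3.2}$$
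Each $B_j$ contains a factor $s$. So (3.2) determines successively the coefficients of $e(w,s)=\sum e_i(w)s^i$, starting from
$$e_0=\Big(\frac{t_0}{1-4|t_2|^2}\Big)^{1/2}\Big(w+\frac{2\bar t_2}w\Big).$$
Each $e_i$ is a Laurent polynomial and involves only $t_0,t_2,\dots,t_{i+2}$ and their conjugates.

**The interior series.** For a dimension $d\ge2$ and $0<\gamma<1$ put
$$b_k=\prod_{j=d+1}^{d+k}\frac{j}{j-\gamma}.\tag{3.3}$$
Let $d=2$ and $M_0=1$, and take $\sigma_s=\sum_{k\ge0}s^kb_kM_kz^{-k-1}$. With $A_j=[w^{-j}]\sum_{k\ge1}s^kb_kM_kf^{-k-1}$, equation (2.2) reads
$$a_1^2=1+a_1\operatorname{Re}A_1,\qquad a_j=\bar A_j\quad(j\ge2).\tag{3.4}$$
It determines $f(w,s)=\sum f_i^\gamma(w)s^i$. Here $f_i^\gamma$ is a polynomial in $w$, in $M_1,\dots,M_i$ and in their conjugates:
$$f_0^\gamma=w,\qquad f_1^\gamma=b_1\bar M_1w^2,\qquad f_2^\gamma=b_2\bar M_2w^3-b_1^2|M_1|^2w,\quad\dots$$

**The radial series.** Let $\Omega=\{r\theta:0\le r<\rho_\Omega(\theta),\ \theta\in S^{d-1}\}$ have the volume of the unit ball. Let $P_k$ be the projection onto spherical harmonics of degree $k$, and put $\mu_k=P_k\rho_\Omega^{k+d}/(k+d)$. For a homogeneous harmonic polynomial $h$ of degree $k$ we have $\int_{S^{d-1}}\mu_kh=\int_\Omega h$. So $\mu_k$ encodes the harmonic moments of degree $k$.

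The body with radial function $1+\eta$ has the moments $s^kb_k\mu_k$ exactly when
$$\eta=\sum_{k\ge1}s^kb_k\mu_k-\sum_{k\ge0}P_k\Big[\frac{(1+\eta)^{k+d}-1}{k+d}-\eta\Big].\tag{3.5}$$
The bracket is $O(\eta^2)$. So (3.5) determines $1+\eta=\sum\rho_i^\gamma s^i$ with $\rho_0^\gamma=1$. By induction, $\rho_i^\gamma$ is a spherical polynomial of degree at most $i$, and it depends polynomially on $\mu_1,\dots,\mu_i$.

We sum these series by the method of Mittag-Leffler.

**Lemma 3.1.** *Let $g$ be real-analytic on $[0,s]$, with values in a complex Banach space and with Taylor coefficients $g_i$ at $0$. Then $g(s)=\lim_{\delta\downarrow0}\sum g_is^i/\Gamma(1+\delta i)$.*

Proof: The entire functions $\sum z^i/\Gamma(1+\delta i)$ tend to $1/(1-z)$ locally uniformly off $[1,\infty)$ [16, Theorem 32]. Substitute $z=s/\zeta$ and integrate against $g(\zeta)\,d\zeta/(2\pi i\zeta)$ over a thin contour around $[0,s]$. $\square$

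We use two more standard results.

**(R)** [17, 18] Let $u\ge0$ satisfy $\Delta u=1_{\{u>0\}}$ near a point of $\partial\{u>0\}$ at which $\{u=0\}$ has positive density. Then $\partial\{u>0\}$ is a real-analytic hypersurface near this point.

**(C)** (Radó; see [19, Theorem 2.11].) If parametrised Jordan curves converge uniformly to a Jordan curve, then their normalised Riemann maps converge uniformly up to the boundary.

## 4. Summation of the series for convex domains

**Theorem 4.1.** *Let $\Omega$ be a bounded convex domain. There is exactly one choice of the origin in $\Omega$ for which $t_1=0$. For this choice $|t_2|<1/2$, and*
$$e(w)=\lim_{s\uparrow1}\lim_{\delta\downarrow0}\sum_{i=0}^\infty\frac{e_i(w)\,s^i}{\Gamma(1+\delta i)}$$
*uniformly on compact subsets of $\{|w|\ge1\}$.*

The proof rests on four lemmas. Put $K=\bar\Omega$ and $V=V_K$.

**Lemma 4.1.** *The function $U_K$ has exactly one critical point. It lies in $\Omega$ and is a nondegenerate minimum.*

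Proof: Through any point outside $\Omega$ passes a line with $\Omega$ on one side. The derivative of $U_K$ normal to this line is nonzero there.

Now let $0\in\Omega$ be a critical point, and let $(1,0)$ be an eigenvector of the Hessian with eigenvalue $\kappa$. Put $k(z)=x/|z|^2$, and let $n$ be the outer normal. Then
$$\oint_{\partial K}k\,(z\cdot n)\,|dz|=\int_Kk\,dA=0,\qquad\oint_{\partial K}k\,\big((1,\beta)\cdot n\big)\,|dz|=\pi\kappa$$
for every real $\beta$. So $\pi\kappa=\oint k\,(X\cdot n)\,|dz|$ for every field $X=(1,\beta)-\tau z$.

Take support lines at the two ends of the chord $K\cap\{x=0\}$. They are not vertical. Choose $\beta,\tau$ so that $X$ is tangent to both. The trajectories of $X$ lie on the lines of a pencil containing these two lines.

Between the two support lines the $x$-component of $X$ is positive, and every trajectory crosses the chord. Hence it enters $K$ where $x<0$ and leaves $K$ where $x>0$. So $k\,(X\cdot n)$ is nonnegative and not almost everywhere zero. Thus $\kappa>0$.

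All critical points are therefore nondegenerate minima. The gradient has degree one on a large circle, so there is exactly one. $\square$

By (2.1), the origin is critical exactly when $t_1=0$, and the Hessian there has eigenvalues $1\pm2|t_2|$. This proves the first assertions of the theorem.

Call a closed Jordan domain $L\subset K$ a *reduction* of $K$ if $U_K-U_L$ is constant on $L$. Let $u_L$ be $U_K-U_L$ minus this constant.

**Lemma 4.2.** *A reduction $L\subset\Omega$ with analytic boundary belongs to an analytic family of reductions $L_t$ of area $\pi t$. The family is strictly increasing, and its exterior maps satisfy*
$$2\operatorname{Re}\big(\overline{\partial_te}\;we'\big)=1.\tag{4.1}$$
*For $t<t'$ we have $u_{L_t}\ge u_{L_{t'}}$. Moreover, any reduction $L'\subset L_{t'}$ of area $\pi t$ with $u_{L'}\ge0$ equals $L_t$. If $\partial K$ is analytic, the same holds for $L=K$ and $t\le t_0$.*

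Proof: Apply Theorem 2.1 to the data $V'+t/(z-a)$, where $a\in\operatorname{int}L$. Differentiate (2.2) in $t$ and put $\xi=\partial_te$. The function (2.3) then has a one-sided Fourier series whose constant term has real part $1$. This gives (4.1).

So the boundary moves outwards, and $\partial_tU_{L_t}=\log r+G_t$. Here $G_t\ge0$ is the Green function of the exterior of $L_t$ with pole at infinity, extended by zero. Therefore
$$u_{L_t}-u_{L_{t'}}=\int_t^{t'}G_\tau\,d\tau\ge0.$$
In particular $u_{L_t}\ge0$ on $L_{t'}$. Put $\chi=1_{L_t}-1_{L'}$. Then $\int\chi=0$ and
$$\frac1\pi\iint\log|z-\zeta|\,\chi(z)\chi(\zeta)=\int(u_{L'}-u_{L_t})\chi=\int_{L_t}u_{L'}+\int_{L'}u_{L_t}\ge0.$$
The logarithmic energy of a nonzero charge of total mass zero is positive. Hence $\chi=0$. $\square$

**Lemma 4.3.** *If $L_t$ is convex for $t_*\le t<t_*+\varepsilon$, then $\partial L_{t_*}$ has positive curvature.*

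Proof: Put $\vartheta=w\partial_w$ and $q=1+we''/e'$. The curvature is $\operatorname{Re}q/|e'|$. By (4.1), $\partial_te=we'P$, where $P$ is holomorphic for $1\le|w|\le\infty$ and $p=\operatorname{Re}P=1/(2|e'|^2)$ on the circle. Hence
$$\partial_tq=P\,\vartheta q+q\,\vartheta P+\vartheta^2P.$$
Suppose that $\operatorname{Re}q=0$ at a point of the circle at time $t_*$. This is a minimum of $\operatorname{Re}q$, so there $\vartheta q$ is real, and positive by Hopf's lemma. With $\theta=\arg w$, at this point
$$p_\theta=2p\operatorname{Im}q,\qquad p_{\theta\theta}=4p(\operatorname{Im}q)^2+2p\,\vartheta q.$$
Therefore
$$\partial_t\operatorname{Re}q=p\,\vartheta q+p_\theta\operatorname{Im}q-p_{\theta\theta}=-p\big(\vartheta q+2(\operatorname{Im}q)^2\big)<0.$$
This contradicts convexity for $t>t_*$. $\square$

**Lemma 4.4.** *For $0<t<t_0$ there are convex reductions $K_t\subset\Omega$ of area $\pi t$, increasing in $t$, with analytic boundaries and with $u_{K_t}\ge0$.*

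Proof: First consider any convex reduction $L\ne K$ with $u_L\ge0$. The function $u_L$ is $C^1$, and it is positive and harmonic outside $K$. By Hopf's lemma it has no zero on $\partial K$, so $L\subset\Omega$. In $\Omega$ we have $\Delta u_L=2\cdot1_{\{u_L>0\}}$ almost everywhere. By (R), $\partial L$ is analytic.

Suppose that $\partial K$ is analytic with positive curvature. Let $(t_*,t_0]$ be the maximal interval on which the family of Lemma 4.2 starting from $K$ continues with positive curvature. Denote this family by $K_t$. It satisfies $u_{K_t}\ge0$.

If $t_*>0$, then $L=\bigcap K_t$ is a convex reduction with $u_L\ge0$, so its boundary is analytic. By Lemma 4.2 the family through $L$ agrees with $K_t$ for $t$ slightly above $t_*$. By Lemma 4.3, $\partial L$ has positive curvature. So the family continues past $t_*$, a contradiction. Thus $t_*=0$.

In general, approximate $K$ in the Hausdorff metric by analytic bodies $K^n$ of positive curvature. By Blaschke's selection theorem we may assume that $K^n_t$ converges for all rational $t$. The sets increase with $t$ and have area $\pi t$, so they converge for all $t$. The limits are convex reductions with $u_{K_t}\ge0$, and the first paragraph applies to them. $\square$

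**Proof of Theorem 4.1.** The sets $K_t$ depend continuously on $t$. By Lemma 4.2 they coincide locally with the analytic families $L_t$.

Every point of $\bigcap K_t$ is a global minimum of $U_K$, since $u_{K_t}\ge0$ and $U_{K_t}\to0$ locally uniformly as $t\to0$. By Lemma 4.1, $K_t$ shrinks to $0$.

For small $s>0$, the curve with datum (3.1), dilated by $s$, has the datum $V'+s^2t_0/z$. These curves form a family as in Lemma 4.2, and they surround $0$. So they bound $K_{s^2t_0}$ for small $s$.

It follows that the exterior map of $s^{-1}K_{s^2t_0}$ is real-analytic in $s\in[0,1)$, with values in the continuous functions on the circle. Its Taylor series is $\sum e_is^i$. Lemma 3.1 gives the inner limit. As $s\uparrow1$ these convex sets tend to $K$, and (C) gives the outer limit. The maximum principle extends both limits to $|w|\ge1$. $\square$

**Remark.** Let $w_t$ be the inverse of the exterior map of $K_t$, and fix a finite $z\in Q$. The function $\omega=s\,w_{s^2t_0}(z)$ solves $r\omega+\sum c_js^{j+1}\omega^{-j}=z$. So it too is analytic in $s\in[0,1)$, and (1.3) sums its Taylor series to $e^{-1}(z)$. This is the series given by formulas (1.4) and (1.6) of [2], arranged in powers of $t_0$.

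## 5. Summation of the series for starlike domains

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded domain that is starlike with respect to every point of a ball $B(0,r_0)$. Equivalently, $\rho_\Omega$ is positive and Lipschitz. Every bounded convex domain containing $0$ has this property. After a dilation, $\Omega$ has the volume of the unit ball.

**Theorem 5.1.** *With $\gamma=(1-s)^{d+1}$ we have, uniformly on $S^{d-1}$,*
$$\rho_\Omega(\theta)=\lim_{s\uparrow1}\lim_{\delta\downarrow0}\sum_{i=0}^\infty\frac{\rho_i^\gamma(\theta)\,s^i}{\Gamma(1+\delta i)}.$$
*If $d=2$, then also, uniformly on $|w|\le1$,*
$$f(w)=\lim_{s\uparrow1}\lim_{\delta\downarrow0}\sum_{i=0}^\infty\frac{f_i^\gamma(w)\,s^i}{\Gamma(1+\delta i)}.$$

We construct domains with the moments $s^kb_k\mu_k$ and show that they depend analytically on $s$. Below, $c$ and $C$ denote positive constants depending only on $\Omega$.

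Fix a small $\alpha>0$ and put $\gamma=\alpha^{d+1}$. Let $0<s\le1-\alpha$. Let $N(x)=|x|/\rho_\Omega(x/|x|)$, which is a Lipschitz function, and put
$$\nu=\lambda\,(1-N)^{-\gamma}\,1_\Omega,\qquad\lambda=s^{-d}\prod_{j=1}^d\Big(1-\frac\gamma j\Big).$$
For small $\alpha$ we have $\lambda\ge1+\alpha$ and $\nu\in L^{2d}$. For a homogeneous polynomial $h$ of degree $k$, the beta integral gives
$$\int h\nu=s^{-d}b_k\int_\Omega h.\tag{5.1}$$

The obstacle problem for $\nu$ (partial balayage [20]) has a compactly supported solution $u\in W^{2,2d}\subset C^1$:
$$u\ge0,\qquad\Delta u\le1-\nu,\qquad\Delta u=1-\nu\ \text{ in }E=\{u>0\}.$$

**Lemma 5.1.** *The set $E$ is connected, contains $\bar\Omega$, and $\Delta u=1_E-\nu$. There is $\varepsilon=c\alpha$ with the following property: if $B(p,r)\subset\Omega$ and $|y_0-p|=r$, then $B(y_0,\varepsilon r)\subset E$.*

Proof: Let $x\in\bar\Omega$. Then $\int_{B(x,r)}\nu>|B(x,r)|$ for all small $r$. For $x\in\Omega$ this holds because $\lambda>1$. For $x\in\partial\Omega$, the domain occupies a fixed fraction of the ball, and $\nu\ge(Cr)^{-\gamma}$ on that part. So the spherical means of $u$ about $x$ strictly decrease for small $r$, and $u(x)>0$.

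On a component of $E$ that misses $\bar\Omega$, the function $u$ would be subharmonic with zero boundary values. So $E$ is connected. Also $\Delta u=0$ almost everywhere on $\{u=0\}$, which gives $\Delta u=1_E-\nu$.

In $B(p,r)$ we have $\Delta u\le-\alpha$, and hence
$$u(x)\ge\frac{\alpha}{2d}\,(r^2-|x-p|^2).$$
Let $|x-y_0|<\varepsilon r$ with $\varepsilon<1/3$. The mean of $u$ over $B(x,4\varepsilon r)$ is then at least $c\alpha\varepsilon r^2$. Since $\Delta u\le1$, this mean is at most $u(x)+C\varepsilon^2r^2$. So $u(x)>0$ when $\varepsilon/\alpha$ is small. $\square$

The density $\nu$ increases along rays inside $\Omega$, so the usual proof that $E$ is starlike does not apply. The next lemma shows that this increase is too slow to matter.

**Lemma 5.2.** *If $\alpha$ is small, then $I(h)=\int\nu\operatorname{div}(xh)\,dx>0$ for every positive harmonic function $h$ in $E$.*

Proof: Let $m$ be the measure $\rho_\Omega^d\,d\theta$ on $\partial\Omega$. It is comparable with surface measure. For $y\in\partial\Omega$ put
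$$H_y(t)=(1-t)^dh((1-t)y).$$
In polar coordinates,
$$I(h)=-\lambda\int dm(y)\int_0^1t^{-\gamma}H_y'(t)\,dt.$$
Let $\Omega\subset B(0,R)$ with $R\ge1$, and put
$$\ell(y)=\frac{\min\{1,\operatorname{dist}(y,\partial E)\}}{2R}>0.$$
Split the inner integral at $\ell=\ell(y)$ and integrate the second part by parts:
$$-\int_0^1t^{-\gamma}H_y'\,dt=\ell^{-\gamma}\Big(h(y)-\int_0^\ell\big((\ell/t)^\gamma-1\big)H_y'\,dt\Big)-\gamma\int_\ell^1t^{-\gamma}H_y\frac{dt}t.$$
For $t\le\ell$, Harnack's inequality gives $|H_y'|\le Ch(y)/\ell$. Also $\int_0^\ell((\ell/t)^\gamma-1)\,dt=\ell\gamma/(1-\gamma)$. Therefore
$$I(h)/\lambda\ge(1-C\gamma)J_1-\gamma J_2,\tag{5.2}$$
where
$$J_1=\int\ell^{-\gamma}h\,dm,\qquad J_2=\int dm(y)\int_{\ell(y)}^1t^{-\gamma}h((1-t)y)\frac{dt}t.$$

We bound $J_2$ in terms of $J_1$. Fix $y$ and $t\in[\ell(y),1]$. Put $p=(1-t)y$ and $r=\operatorname{dist}(p,\partial\Omega)$. Then $r_0t\le r\le Rt$. Let $y_0\in\partial\Omega$ be a point nearest to $p$, and put
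$$\Sigma=\partial\Omega\cap B(y_0,\varepsilon r/2).$$
Then $m(\Sigma)\ge c(\varepsilon t)^{d-1}$. For $y'\in\Sigma$ we have
$$|y'-y|\le Ct,\qquad c\varepsilon t\le\ell(y')\le Ct.\tag{5.3}$$
The lower bound for $\ell(y')$ comes from Lemma 5.1. The upper bound holds because $\ell$ is Lipschitz and $\ell(y)\le t$.

Harnack's inequality, first in $B(p,r)$ and then in $B(y_0,\varepsilon r)$, gives $h(y')\ge c\varepsilon h(p)$. Averaging over $\Sigma$, we get
$$t^{-\gamma}h(p)\le C\varepsilon^{-d}t^{1-d}\int_{\{y':\ (5.3)\text{ holds}\}}\ell(y')^{-\gamma}h(y')\,dm(y').$$
Integrate this against $dm(y)\,dt/t$ and change the order of integration. For fixed $y'$ and $t$, the point $y$ ranges over a set of measure at most $Ct^{d-1}$. For fixed $y'$, the variable $t$ ranges over an interval of logarithmic length at most $\log(C/\varepsilon)$. Hence
$$J_2\le C\varepsilon^{-d}\log(C/\varepsilon)\,J_1.$$
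Since $\varepsilon=c\alpha$ and $\gamma=\alpha^{d+1}$, the right side of (5.2) is positive for small $\alpha$. $\square$

**Lemma 5.3.** *The domain $E$ is starlike with respect to a ball about $0$, and $\partial E$ is analytic.*

Proof: The function $v=2u-x\cdot\nabla u$ is continuous and vanishes on $\partial E$. In $E$ it satisfies $\Delta v=x\cdot\nabla\nu$ in the sense of distributions. Let $G$ be the Green function of $E$. Then
$$v(x)=I(G(x,\cdot)),\qquad x\in E\setminus\bar\Omega.$$
If $x_n\to\partial E$, a subsequence of $G(x_n,\cdot)/G(x_n,0)$ converges locally uniformly to a positive harmonic function in $E$. By Lemma 5.2, $v>0$ in $E$ near $\partial E$.

Choose a compact set $Z\subset E$ with $\bar\Omega\subset\operatorname{int}Z$ and $v>0$ on $E\setminus\operatorname{int}Z$. For some $\kappa>0$ we have $v\ge\kappa|\nabla u|$ on $\partial Z$. Both $v$ and the partial derivatives of $u$ are harmonic in $E\setminus Z$ and vanish on $\partial E$. By the maximum principle,
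$$2u-(x-a)\cdot\nabla u\ge0\quad\text{outside }Z,\qquad|a|\le\kappa.$$
So outside $Z$ the function $u/|x-a|^2$ does not increase along rays from $a$. Such a ray cannot return to $E$ after leaving it. Thus $E$ is starlike with respect to a small ball about $0$. Its boundary is Lipschitz, and by (R) it is analytic. $\square$

Put $\Omega_s=sE$, and let $\Omega_0$ be the unit ball. Since $\Delta u=1_E-\nu$, formula (5.1) shows that $\Omega_s$ has the moments $s^kb_k\mu_k$.

The measure $s^d\nu\,dx$ does not depend on $s$. Let $\nu_s$ be its image under $x\mapsto sx$. It has the same harmonic moments as $\Omega_s$, and its support is a compact subset of $\Omega_s$. Away from this support, its potential is analytic in $(x,s)$, including at $s=0$.

**Lemma 5.4.** *The radial function of $\Omega_s$ is real-analytic in $s\in[0,1-\alpha]$, with values in $C(S^{d-1})$. If $d=2$, so is the Riemann map of $\Omega_s$, with values in the continuous functions on the closed disk.*

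Proof: Fix $s_0$. Let $D$ be a domain whose radial function $\rho$ is close to that of $\Omega_{s_0}$ in $C^{2,1/2}$. Let $v$ solve $\Delta v=x\cdot\nabla\nu_s$ in $D$ with $v=0$ on $\partial D$. Put
$$\mathcal B(\rho,s)=(\partial_nv+x\cdot n)|_{\partial D}\in C^{1,1/2}(S^{d-1}).$$
Pull the Dirichlet problem back to $\Omega_{s_0}$ by a diffeomorphism depending affinely on $\rho$. Schauder theory then shows that $\mathcal B$ is real-analytic. For every harmonic polynomial $h$, Green's formula gives
$$\int_{\partial D}h\,\mathcal B=\int_D\operatorname{div}(xh)\,dx-\int\operatorname{div}(xh)\,d\nu_s.\tag{5.4}$$
The map $h\mapsto\operatorname{div}(xh)$ is a bijection of the harmonic polynomials, and these are dense in $C(\partial D)$. So $\mathcal B=0$ exactly when $D$ and $\nu_s$ have the same harmonic moments.

Linearise at $\Omega_{s_0}$, where $x\cdot n>0$. A normal displacement $\xi$ changes $v$ by the harmonic function $\psi$ with boundary values $(x\cdot n)\xi$. It changes $\mathcal B$ by $\partial_n\psi$ plus a first-order tangential operator applied to $\psi$. This is a regular oblique derivative problem, so it is Fredholm of index zero [21, §6.7].

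If $\xi$ is in the kernel, then differentiating (5.4) gives $\int_{\partial\Omega_{s_0}}\xi\operatorname{div}(xh)=0$ for all $h$. Hence $\xi=0$. The implicit function theorem gives an analytic family of starlike domains with the moments of $\nu_s$. By Novikov's theorem they are the domains $\Omega_s$.

For $d=2$, apply Theorem 2.1 to the data $\frac1\pi\int\frac{d\nu_s(\zeta)}{z-\zeta}$. The resulting curves are starlike, because they are $C^1$-close to $\partial\Omega_{s_0}$. By Novikov's theorem they are again the curves $\partial\Omega_s$. $\square$

**Proof of Theorem 5.1.** The functions in Lemma 5.4 satisfy (3.5) and (3.4) for small $s$. So their Taylor coefficients are $\rho_i^\gamma$ and $f_i^\gamma$. By Lemma 3.1 with $s=1-\alpha$, the inner limits are the radial function and the Riemann map of $\Omega_{1-\alpha}$.

Let $\alpha\to0$ with $s=1-\alpha$. Then $\nu\to1_\Omega$ in $L^{2d}$, $E\supset\Omega$ and $|E|\to|\Omega|$. So $\Delta u\to0$ in $L^{2d}$. Since $u$ vanishes outside a set of bounded measure, $u\to0$ uniformly.

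Suppose that $x\in E$ and that $B(x,r)$ misses $\bar\Omega$. The maximum principle for $u(y)-|y-x|^2/2d$ in $E\cap B(x,r)$ gives $\sup u\ge r^2/2d$. Thus $E$ lies within distance $o(1)$ of $\Omega$. As $N$ is Lipschitz,
$$\Omega\subset E\subset(1+o(1))\,\Omega.$$
So the radial functions converge uniformly. By (C), so do the Riemann maps. $\square$

## 6. Starlike domains with equal exterior moments

**Theorem 6.1.** *There are two different bounded plane domains, both starlike with respect to a disk about $0$, that have the same $t_k$ for all $k\ge0$, with $t_1=0$.*

Proof: Let $B_1=\{|z|<1\}$ and $B_2=\{|z+1|<9/5\}$. The positive axis leaves $B_2$ before it leaves $B_1$. The rays $\arg z=\pm\pi/3$ leave $B_1$ before they leave $B_2$.

Let $\varepsilon$ be small, and define $L_2$ and $L_1$ by
$$L_2=\exp(\pi/\varepsilon),\qquad\varepsilon^2L_1=2\varepsilon L_2+|B_2|-|B_1|.$$
Let $R_1$ be the rectangle $\{-\frac12<x<L_1,\ |y|<\varepsilon^2/2\}$. Let $R_2$ be the union of the two rotations of $\{-\frac12<x<L_2,\ |y|<\varepsilon/2\}$ through $\pm\pi/3$.

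Consider pairs $(D_1,D_2)$ of starlike domains whose continuous radial functions differ from those of $(B_1,B_2)$ by at most a small fixed number. For such a pair put
$$K_j=R_j\setminus D_j,\qquad C_j(z)=\frac1\pi\int_{K_j}\frac{dA(\zeta)}{\zeta-z},$$
$$c=-C_1(0)-C_2(0),\qquad\pi\tau=|B_2|+|K_2|-|K_1|.$$
The set $K_1$ stays away from $\bar B_2$, and $K_2$ stays away from $\bar B_1$. Uniformly over all pairs, $\tau=1+O(\varepsilon)$ and
$$C_2=\frac{2\varepsilon}\pi\cos\frac\pi3\,\log L_2+O(\varepsilon)=1+O(\varepsilon)\quad\text{near }\bar B_1,$$
$$C_1=O(\varepsilon^2\log L_1)=O(\varepsilon)\quad\text{near }\bar B_2.$$
Hence the functions
$$c+C_2(z)+\frac\tau z,\qquad c+C_1(z)+\frac{|B_2|}{\pi z}$$
are within $O(\varepsilon)$ of the exterior data $1/z$ of $\partial B_1$ and $-1+|B_2|/(\pi z)$ of $\partial B_2$.

By Theorem 2.1 they are data of two curves that are $C^2$-close to these circles, and therefore convex. For small $\varepsilon$ this defines a continuous compact map of our set of pairs into itself. By Schauder's theorem it has a fixed point $(D_1,D_2)$. For this pair,
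$$V_{\bar D_1}'=c+C_2,\qquad V_{\bar D_2}'=c+C_1,\qquad|D_1|+|K_1|=|D_2|+|K_2|.$$

Put $\Omega_j=D_j\cup R_j$. Each is a union of convex sets containing a common disk about $0$, so it is starlike with respect to that disk. The two domains are different and have equal areas. By (2.1), both have $V'=c+C_1+C_2$ near $0$, and this function vanishes at $0$. $\square$
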